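\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ao}{\mathring A}
\newcommand{\Sph}{\mathbb S^2}

\begin{document}

\title[3d steady solitons with linear curvature decay]
{A direct proof of rotational symmetry for 3d steady Ricci solitons with linear curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng and Zhu that a 3-dimensional steady gradient Ricci soliton with scalar curvature comparable to the inverse distance is rotationally symmetric. The proof takes no limit of Ricci flows, and it uses neither Brendle's uniqueness theorem nor a classification of ancient solutions. An almost monotone integral shows that the level sets of the potential become round faster than any power of the distance. At this rate, two applications of the maximum principle produce the Killing fields.
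\end{abstract}

\maketitle

\section{Introduction}

Perelman \cite{Pe} asserted that the Bryant soliton \cite{Bry} is the only non-flat $\kappa$-noncollapsed steady gradient Ricci soliton in dimension three. Brendle proved this in \cite{Br1}, and he treated positively curved, asymptotically cylindrical solitons of higher dimension in \cite{Br2}. Deng and Zhu \cite{DZ1} showed that, in dimension three, noncollapsing can be replaced by the following condition.

\begin{defi}
A steady gradient Ricci soliton $(M,g,f)$ is a complete connected Riemannian manifold with $\Ric=\nabla^2f$. We say that it has linear curvature decay if $M$ is noncompact and, for some $C_0>0$, the scalar curvature satisfies
\begin{equation}\label{decay}
\frac{C_0^{-1}}{\rho}\le R\le\frac{C_0}{\rho}
\end{equation}
outside a compact set. Here $\rho$ is the distance to a fixed point.
\end{defi}

The purpose of this note is to prove their result directly.

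\begin{theo}[Deng--Zhu]\label{main}
A 3-dimensional steady gradient Ricci soliton with linear curvature decay is rotationally symmetric.
\end{theo}

The proof in \cite{DZ1} estimates the injectivity radius, extracts limits of rescaled flows, and identifies them as cylinders by the classification of Daskalopoulos, Hamilton and Sesum \cite{DHS}. The symmetry itself then comes from Brendle's theorem. To prove that theorem, Brendle shows that the level sets $\Sigma_t=\{f=t\}$ are round up to a small negative power of $t$. He then corrects the resulting approximate Killing fields by two further blow-down arguments, which require the analysis of linear parabolic systems on the shrinking cylinder. His later proof in \cite{Br3} rests on the Neck Improvement Theorem.

We replace all of these limit arguments by one estimate (Proposition \ref{round}): \emph{under \eqref{decay}, the surfaces $\Sigma_t$ are round up to errors $O(t^{-m})$ for every $m$.} A metric on $\Sph$ with Gauss curvature $K>0$ carries a unique trace-free symmetric tensor $S$ with $\dv S=dK$, and we observe that $\int|S|^2$ is nondecreasing along the backward Ricci flow. The surfaces $\Sigma_t$ follow this flow up to a rescaling and an error, and on them the integral tends to zero for reasons of scale. So their deviation from roundness is controlled by the error. By the Gauss and Codazzi equations, the error in turn decays faster than the deviation. Hence every decay rate improves itself.

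Several ingredients are borrowed. Section 2 and the first bounds on $\Sigma_t$ are standard and close to \cite{DZ1,Br1}. Up to a factor, $S$ is the Schwarzian tensor of Osgood and Stowe \cite{OS} relative to a round metric, and it is the trace-free part of a tensor of Geroch \cite{Ge}. It plays the role of Hamilton's trace-free Hessian in \cite{H2}. The plan of Section 4 is Brendle's \cite{Br1}, including the equations for the vector field and its Lie derivative and the use of the Anderson--Chow inequality \cite{AC}; see \cite{Cho,Law} for other versions. Our point is that, with fast decay, the barriers $f^{-2}$ and $R$ suffice to carry it out, and we give the full argument. Fast decay is also the starting point of Chan and Lai \cite{CL}, who treat asymptotically cylindrical solitons of dimension $n\ge4$ by combining exponential asymptotics due to Bamler and Lai with the positive mass theorem.

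We remark that a non-flat $\kappa$-noncollapsed steady soliton of dimension three satisfies \eqref{decay}, by a short argument from Perelman's compactness theorem \cite[Section 2]{Br1}. Thus this note also shortens the proof of Brendle's theorem. For solitons satisfying only the upper bound in \eqref{decay}, see \cite{DZ2}.

\section{Positivity and decay of Ricci curvature}

From now on $(M,g,f)$ is as in Theorem \ref{main}. Put $X=\nabla f$ and $\Delta_X=\Delta+\nabla_X$. After rescaling $g$, the usual soliton identities read
\begin{equation}\label{identities}
\nabla R=-2\Ric(X),\qquad \Delta_XR=-2|\Ric|^2,\qquad R+|X|^2=1.
\end{equation}
The flow $\phi_\tau$ of $-X$ exists for all $\tau$ \cite{Zh}, and $g(\tau)=\phi_\tau^*g$ is a Ricci flow. We need three general facts about it.
\begin{itemize}
\item[(a)] As a complete ancient flow of dimension three, it has nonnegative sectional curvature \cite[Corollary 2.4]{Ch}.
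\item[(b)] Either $\Ric>0$ everywhere, or the universal cover has a parallel unit vector field (the strong maximum principle \cite{H1}).
\item[(c)] If $|\Rm|\le\Lambda r^{-2}$ on $B_{g(-r^2)}(x,r)\times[-r^2,0]$, then $|\nabla^k\Rm|(x,0)\le C(k,\Lambda)r^{-2-k}$ (Shi's estimates \cite{Sh}).
\end{itemize}

\begin{lem}\label{positive}
We have $\Ric>0$, and $f$ is proper with a unique critical point $o$. If we normalize $f(o)=4$, then $f\ge4$ and $C^{-1}\le fR\le C$ on $M$.
\end{lem}

\begin{proof}
By (a) and \eqref{identities}, $R$ is nondecreasing along $\phi_\tau$. A forward trajectory starting where $R>0$ therefore stays in a compact set. Along it $\frac{d}{d\tau}f=-|X|^2$, so it accumulates at a zero $o$ of $X$. Thus the minimum set $\{R=1\}$ of the convex function $f$ is nonempty and compact. Convexity along minimizing geodesics from $o$, together with $|X|\le 1$, gives $C^{-1}\rho\le f\le C\rho$ outside a compact set. Hence $C^{-1}\le fR\le C$ outside a compact set.

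Suppose that the universal cover has a parallel unit field $e$. Then $\Ric=\frac R2(g-e\otimes e)$. The function $\langle X,e\rangle$ has gradient $\Ric(e)=0$ and vanishes above $o$, so it vanishes identically. Now \eqref{identities} gives $\nabla R=-R\nabla f$. So $Re^f$ is constant, which contradicts $fR\ge C^{-1}$. By (b), $\nabla^2f=\Ric>0$, and the lemma follows.
\end{proof}

Let $\cO_b$ be the class of smooth tensor fields $T$, defined outside a compact set, such that
\[
|\nabla^kT|=O(f^{-b-k/2})\qquad\text{for every }k\ge0.
\]
Indices add under products, and $\nabla$ maps $\cO_b$ to $\cO_{b+1/2}$.

\begin{lem}\label{shi}
We have $\Ric\in\cO_1$. Consequently $X$, $w=|X|$ and $w^{-1}$ belong to $\cO_0$.
\end{lem}

\begin{proof}
Let $f(x)=t$. On $B=B_g(x,\sqrt t)$ we have $f\ge t/2$, so $R\le C/t$. For $\tau\le0$ we have $R_{g(\tau)}\le R$ and $g(\tau)\ge g$. Thus $|\Rm|\le C/t$ on $B\times[-t,0]$ by (a), and $B$ contains $B_{g(-t)}(x,\sqrt t)$. Apply (c). The last assertion follows from $\nabla X=\Ric$ and $w^2=1-R$.
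\end{proof}

\section{Geometry of $\Sigma_t$}

By Lemma \ref{positive} and the Morse lemma, the flow of $X/w^2$ identifies $M\setminus\{o\}$ with $(4,\infty)\times\Sph$ in such a way that
\[
f=t,\qquad X=w^2\partial_t,\qquad g=w^{-2}dt^2+\gamma_t.
\]
In this section $t$ is large, and constants do not depend on $t$. We write $D$, $\dv$ and $K$ for the connection, divergence and Gauss curvature of $(\Sigma_t,\gamma_t)$. Tensors on the level sets are regarded as tensors on $M$ by orthogonal projection. By Lemma \ref{shi}, both $D$ and the Lie derivative along $\partial_t$ map $\cO_b$ to $\cO_{b+1/2}$.

Let $\nu=X/w$ and $p=\Ric(\nu,\nu)$. By \eqref{identities},
\begin{equation}\label{p}
p=-\tfrac12\partial_tR\in\cO_{3/2}.
\end{equation}
The second fundamental form of $\Sigma_t$ is $A=w^{-1}\Ric|_{T\Sigma_t}\in\cO_1$. Its trace is $H=(R-p)/w$, and we denote its trace-free part by $\Ao$. We have
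\begin{align}
\partial_t\gamma&=\frac Hw\,\gamma+\frac2w\,\Ao,\label{evolution}\\
2K&=R-2p+\tfrac12H^2-|\Ao|^2,\label{gauss}\\
\dv\Ao&=\tfrac12DH+Dw=-\frac{1}{2w}\,Dp+\frac{H}{4w^2}\,DR.\label{codazzi}
\end{align}
Here \eqref{gauss} is the Gauss equation. Formula \eqref{codazzi} follows from the Codazzi equation $\dv A-DH=\Ric(\nu,\cdot)|_{T\Sigma_t}=Dw$ and from $Dw=-DR/2w$. Note that the two terms $\pm DR/2w$ have cancelled; this is the source of the gain in decay below.

By \eqref{gauss}, $K\in\cO_1$ and $2K=R+O(t^{-3/2})$. Lemma \ref{positive} and the theorems of Myers and Gauss--Bonnet then give
\begin{equation}\label{size}
C^{-1}\le tK\le C,\qquad \operatorname{diam}(\Sigma_t,\gamma_t)\le C\sqrt t,\qquad C^{-1}t\le|\Sigma_t|\le Ct,
\end{equation}
where $|\Sigma_t|$ is the area. Put $\|T\|_t^2=|\Sigma_t|^{-1}\int_{\Sigma_t}|T|^2$. The following interpolation lemma lets us work with this norm alone.

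\begin{lem}\label{interpolation}
If $T\in\cO_{b_0}$ for some $b_0$ and $\|T\|_t=O(t^{-a})$, then $T\in\cO_b$ for all $b<a$.
\end{lem}

\begin{proof}
Let $m_{-1}(t)=\|T\|_t$ and $m_k(t)=t^{k/2}\sup_{\Sigma_t}|\nabla^kT|$ for $k\ge0$. For $k\ge0$ and $0<\delta\le1$ we have
\[
m_k(t)\le C_k\sup_{|s-t|\le\sqrt t}\big(\delta^{-1}m_{k-1}(s)+\delta\, m_{k+1}(s)\big).
\]
For $k\ge1$, this is Taylor's formula for $\nabla^{k-1}T$ along geodesics of $M$ of length $\delta\sqrt t$. For $k=0$, it holds because every disc of radius $\delta\sqrt t$ in $\Sigma_t$ has area at least $C^{-1}\delta^2|\Sigma_t|$, by \eqref{size} and volume comparison, and so contains a point where $|T|\le C\delta^{-1}\|T\|_t$.

Let $a_k=\sup\{b\le a: m_k=O(t^{-b})\}$. Then $a_{-1}=a$ and $a_k\ge\min\{a,b_0\}$. The choice $\delta=t^{-\varepsilon}$ gives
\[
a_k\ge\min\{a_{k-1}-\varepsilon,\ a_{k+1}+\varepsilon\}\qquad\text{for all }\varepsilon>0.
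\]
If $d=a_{k-1}-a_k>0$ for some $k$, then letting $\varepsilon\uparrow d$ we get $a_k-a_{k+1}\ge d$. By induction $a_j\to-\infty$, which is impossible. Hence $a_k=a$ for all $k$.
\end{proof}

Next we introduce the monotone integral. A trace-free symmetric 2-tensor $T$ on a closed surface satisfies the Bochner formula
\begin{equation}\label{bochner}
\int|\dv T|^2=\int\Big(\tfrac12|DT|^2+K|T|^2\Big).
\end{equation}
Indeed, $|DT|^2-D_iT_{jk}D_jT_{ik}=|\dv T|^2$ pointwise, while integration by parts gives $\int D_iT_{jk}D_jT_{ik}=\int(|\dv T|^2-2K|T|^2)$. In particular, $\dv$ is injective on such tensors when $K>0$.

\begin{lem}\label{schwarzian}
For each metric $\gamma$ on $\Sph$ with $K>0$, there is a unique trace-free symmetric 2-tensor $S$ with $\dv S=DK$. The first variation of $I(\gamma)=\int|S|^2$ satisfies
\begin{equation}\label{monotone}
dI_\gamma\big((2K+c)\gamma\big)\ge0\qquad\text{for every constant }c\le2\min K.
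\end{equation}
Moreover, for $\gamma=\gamma_t$ and every symmetric 2-tensor $E$,
\begin{equation}\label{error}
|dI_{\gamma_t}(E)|\le Ct^{-1/2}I(\gamma_t)^{1/2}\sum_{k=0}^3t^{k/2}\sup|D^kE|.
\end{equation}
\end{lem}

\begin{proof}
Under a conformal variation $\dot\gamma=2\psi\gamma$ we have $\dot K=-\Delta_\gamma\psi-2\psi K$, and the operator $\dv$ on trace-free symmetric tensors has variation $-2\psi\dv$. The trace-free Hessian satisfies $2\dv\mathring D^2\psi=D\Delta_\gamma\psi+2KD\psi$. So any family of trace-free symmetric tensors $S$ obeys
\begin{equation}\label{conformal}
(\dv S-DK)^{\displaystyle\cdot}=\dv(\dot S+2\mathring D^2\psi)-2\psi\,(\dv S-DK).
\end{equation}
By uniformization, there is a conformal path from a round metric to $\gamma$. Start with $S=0$ and integrate $\dot S=-2\mathring D^2\psi$ along this path. By \eqref{conformal}, the equation $\dv S=DK$ is preserved, and this proves existence. Since $\dv$ is elliptic and injective at $\gamma$, the solution $S=(\dv^*\dv)^{-1}\dv^*DK$ is unique and depends smoothly on $\gamma$.

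By \eqref{conformal} and injectivity, $\dot S=-2\mathring D^2\psi$ for every conformal variation of $\gamma$. Therefore
\[
dI_\gamma(2\psi\gamma)=-4\int\langle S,D^2\psi\rangle-2\int\psi|S|^2
=4\int\langle DK,D\psi\rangle-2\int\psi|S|^2.
\]
Take $2\psi=2K+c$. Since $\int|DK|^2\ge\int K|S|^2$ by \eqref{bochner}, the right side is at least $\int(2K-c)|S|^2\ge0$. This proves \eqref{monotone}.

Scaling the metric does not change $S$, so $I(\gamma_t/t)=tI(\gamma_t)$. Hence \eqref{error} is equivalent to $|dI_\gamma(E)|\le CI(\gamma)^{1/2}\|E\|_{C^3(\gamma)}$ for $\gamma=\gamma_t/t$. For these metrics $K$, $K^{-1}$, $|DK|$ and the area are uniformly bounded. By \eqref{bochner}, so is $\int(|S|^2+|DS|^2)$. Differentiating $\tr S=0$ and $\dv S=DK$ in the direction $\dot\gamma=E$, we get
\[
\tr\dot S=\langle E,S\rangle,\qquad \dv\dot S=E*DS+DE*S+D\dot K,
\]
where $2\dot K=\dv\dv E-\Delta_\gamma\tr E-K\tr E$ and $*$ denotes a universal contraction. Thus the trace-free part $T$ of $\dot S$ satisfies
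\[
|\dv T|\le C(1+|S|+|DS|)\|E\|_{C^3}.
\]
By \eqref{bochner} again, $\|T\|_{L^2}\le C\|E\|_{C^3}$. Since $dI_\gamma(E)=\int(2\langle S,T\rangle+E*S*S)$, the estimate follows.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{round}
The tensors $DR$, $DK$, $D(H/w)$ and $\Ao$ belong to $\cO_b$ for every $b$.
\end{prop}

\begin{proof}
We know that $DR\in\cO_{3/2}$. Assume that $DR\in\cO_b$ for some $b\ge3/2$. We will show that $DR\in\cO_{b+1/10}$.

By \eqref{p}, $Dp=-\frac12\partial_t(DR)\in\cO_{b+1/2}$. So $\dv\Ao\in\cO_{b+1/2}$ by \eqref{codazzi}. Then \eqref{bochner} and \eqref{size} give $\|\Ao\|_t\le C\sqrt t\,\|\dv\Ao\|_t=O(t^{-b})$, and Lemma \ref{interpolation} yields
\begin{equation}\label{umbilic}
\Ao\in\cO_{b-1/4}.
\end{equation}
The functions
\[
R-2K=2p-\tfrac12H^2+|\Ao|^2\qquad\text{and}\qquad \frac Hw-R=\frac{R^2-p}{1-R}
\]
belong to $\cO_{3/2}$. Since $R,H,\Ao\in\cO_1$, $DR,DH,D\Ao\in\cO_b$ and $Dp\in\cO_{b+1/2}$, we also have
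\begin{equation}\label{differences}
D(R-2K)\in\cO_{b+1/2},\qquad D(H/w-R)\in\cO_{b+1/2}.
\end{equation}
In particular, $DK\in\cO_b$.

Let $u=H/w-2K$, and let $c(t)$ be its mean value on $\Sigma_t$. Then $c=O(t^{-3/2})$, so $c\le2\min K$ for large $t$. Equation \eqref{evolution} becomes
\[
\partial_t\gamma=(2K+c)\gamma+E,\qquad E=(u-c)\gamma+\frac2w\,\Ao.
\]
By \eqref{differences}, $Du\in\cO_{b+1/2}$, and the diameter bound gives $u-c=O(t^{-b})$. Together with \eqref{umbilic}, this shows that $t^{k/2}|D^kE|=O(t^{1/4-b})$ for each $k$. By Lemma \ref{schwarzian}, the function $I(t)=I(\gamma_t)$ satisfies
\[
I'(t)\ge-Ct^{-b-1/4}I(t)^{1/2}.
\]
On the other hand, \eqref{bochner} gives $I(t)\le Ct\int_{\Sigma_t}|DK|^2\le C/t\to0$. Integrating the derivative of $(I+\varepsilon)^{1/2}$ over $[t,\infty)$ and letting $\varepsilon\to0$, we obtain $I(t)^{1/2}\le Ct^{3/4-b}$. Equivalently, $\|S\|_t\le Ct^{1/4-b}$. Hence
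\[
\|DK\|_t^2=-\frac1{|\Sigma_t|}\int_{\Sigma_t}\langle S,D^2K\rangle
\le\|S\|_t\,\|D^2K\|_t\le Ct^{-2b-1/4}.
\]
Lemma \ref{interpolation}, with $a=b+1/8$, gives $DK\in\cO_{b+1/10}$. Then $DR\in\cO_{b+1/10}$ by \eqref{differences}.

By induction $DR\in\cO_b$ for every $b$. The other assertions follow from \eqref{umbilic} and \eqref{differences}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\dv$ and $\tr$ refer to $g$. For any vector field $W$, the tensor $h=\cL_Wg$ satisfies $\dv h-\frac12\nabla\tr h=\Delta W+\Ric(W)$. Since $\Ric(W)=\nabla_WX$, this reads
\begin{equation}\label{gauge}
\Delta_XW=\dv h-\tfrac12\nabla\tr h+[X,W].
\end{equation}
We begin with the approximate Killing fields.

\begin{lem}\label{approximate}
There is a 3-dimensional space of vector fields $U$ on $M$ with $|\cL_Ug|+|\Delta_XU|=O(f^{-3})$, all of whose nonzero elements are unbounded.
\end{lem}

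\begin{proof}
Call a quantity negligible if it is $O(t^{-m})$ for every $m$. Let $\alpha(t)=|\Sigma_t|$ and $\hat\gamma_t=\gamma_t/\alpha$. By \eqref{evolution}, $\alpha'/\alpha$ is the mean value of $H/w$ on $\Sigma_t$, and
\[
\partial_t\hat\gamma=\Big(\frac Hw-\frac{\alpha'}{\alpha}\Big)\hat\gamma+\frac{2}{\alpha w}\,\Ao.
\]
By Proposition \ref{round} and \eqref{size}, $\sup|D^k\partial_t\hat\gamma|_{\hat\gamma_t}$ is negligible for each $k$. Integrability of these norms in $t$ implies that $\hat\gamma_t$ converges smoothly to a metric $\hat\gamma_\infty$ on $\Sph$ \cite[Proposition A.5]{Br0}. It follows that $\partial_t\hat\gamma_t$ and $\hat\gamma_t-\hat\gamma_\infty$ are negligible in every fixed $C^k$ norm. The curvature $\alpha K$ of $\hat\gamma_t$ has negligible oscillation, so $\hat\gamma_\infty$ is round.

Regard each Killing field $U$ of $\hat\gamma_\infty$ as a $t$-independent field on $(4,\infty)\times\Sph$, and extend it to $M$ using a fixed cutoff near $o$. If $U\ne0$, then $\sup_{\Sigma_t}|U|$ is comparable to $\sqrt t$. Since $w^2=1-R$, for large $t$ we have
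\[
\cL_Ug=w^{-4}U(R)\,dt^2+\alpha\,\cL_U(\hat\gamma_t-\hat\gamma_\infty),\qquad [X,U]=U(R)\,\partial_t.
\]
In product coordinates, the components of these tensors and their first derivatives are negligible, while those of $g$, $g^{-1}$ and $\partial g$ grow at most polynomially. So $|\cL_Ug|$, $|\nabla\cL_Ug|$ and $|[X,U]|$ are negligible. By \eqref{gauge}, so is $|\Delta_XU|$.
\end{proof}

\begin{lem}\label{solve}
If $Q$ is a smooth vector field with $|Q|=O(f^{-3})$, then $\Delta_XV=Q$ has a smooth solution with $|V|+|\nabla V|=O(f^{-2})$.
\end{lem}

\begin{proof}
Since $\Delta_Xf=R+w^2=1$ and $f\ge4$,
\[
\Delta_Xf^{-2}=-2f^{-3}+6w^2f^{-4}\le-\tfrac12f^{-3}.
\]
Choose $C_1$ with $|Q|<\frac12C_1f^{-3}$ on $M$. For $j>4$, solve $\Delta_XV_j=Q$ on $\{f\le j\}$ with zero boundary values. This is possible because $-\Delta_X$ is the operator of the coercive form $\int|\nabla V|^2e^f$. Where $V_j\ne0$, Kato's inequality gives
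\[
\Delta_X\big(|V_j|-C_1f^{-2}\big)\ge-|Q|+\tfrac12C_1f^{-3}>0.
\]
Hence $|V_j|\le C_1f^{-2}$ by the maximum principle. By interior estimates, a subsequence converges locally smoothly to a solution $V$ with the same bound. Finally, $X$, the curvature and their derivatives are bounded. So the interior gradient estimate, applied on balls of fixed radius after pulling back by the exponential map, gives $|\nabla V|(x)\le C\sup_{B(x,1)}(|V|+|Q|)$.
\end{proof}

The next lemma combines a computation of Brendle \cite[Theorem 4.1]{Br1} with the inequality of Anderson and Chow \cite{AC}. We include proofs of both.

\begin{lem}\label{liouville}
If $\Delta_XW=0$ and $|\cL_Wg|=o(f^{-1})$, then $W$ is a Killing field.
\end{lem}

\begin{proof}
Let $h=\cL_Wg$. By \eqref{gauge}, $\dv h-\frac12\nabla\tr h=-[X,W]$. The first variation formula for the Ricci tensor therefore gives
\[
2\cL_W\Ric=-\Delta_Lh-\cL_{[X,W]}g,
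\]
where $\Delta_Lh=\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric$ and $\Rm(h)_{ik}=R_{ijkl}h_{jl}$. The soliton equation gives $2\cL_W\Ric=\cL_W\cL_Xg=\cL_Xh-\cL_{[X,W]}g$. Thus $\Delta_Lh+\cL_Xh=0$. Since $\nabla X=\Ric$, this means
\begin{equation}\label{lichnerowicz}
\Delta_Xh=-2\Rm(h).
\end{equation}

We claim that
\begin{equation}\label{AC}
\langle\Rm(h),h\rangle\le\frac{|\Ric|^2}{R}\,|h|^2.
\end{equation}
Diagonalize $h$ at a point, with eigenvalues $h_i$, and let $x,y,z\ge0$ be the sectional curvatures of the coordinate planes. By homogeneity we may assume that $x+y+z=1$, so $R=2$. Put $q=x^2+y^2+z^2\ge\frac13$. The diagonal entries of $\Ric$ are $1-x$, $1-y$, $1-z$, so $|\Ric|^2/R\ge\lambda:=\frac{1+q}2\ge\frac23$. The left side of \eqref{AC} is the quadratic form $2(xh_2h_3+yh_1h_3+zh_1h_2)$, whose characteristic polynomial is $\mu(\mu^2-q)-2xyz$. This has no root $\mu>\lambda$, because
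\[
\lambda^2-q=\Big(\frac{1-q}2\Big)^2=(xy+yz+zx)^2\ge3xyz(x+y+z)=3xyz.
\]
This proves \eqref{AC}.

By \eqref{lichnerowicz} and \eqref{AC}, $\Delta_X|h|\ge-2R^{-1}|\Ric|^2|h|$ where $h\ne0$. Since $\Delta_XR=-2|\Ric|^2$, the function $v=|h|/R$ satisfies
\[
\Delta_Xv+2\langle\nabla\log R,\nabla v\rangle\ge0
\]
where it is positive. By Lemma \ref{positive}, $v\to0$ at infinity. The strong maximum principle rules out a positive maximum, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_1,U_2,U_3$ be a basis of the space in Lemma \ref{approximate}. Let $V_i$ be given by Lemma \ref{solve} with $Q=\Delta_XU_i$, and put $W_i=U_i-V_i$. Then $\Delta_XW_i=0$ and $|\cL_{W_i}g|=O(f^{-2})$, so $W_i$ is a Killing field by Lemma \ref{liouville}. The $W_i$ are linearly independent, because the $V_i$ are bounded and no nontrivial combination of the $U_i$ is.

Every isometry fixes $o$, the only point where $R=1$. Hence all Killing fields vanish at $o$, and $W\mapsto\nabla W(o)$ maps them injectively into $\mathfrak{so}(T_oM)$. By dimension this map is onto. So every rotation of $T_oM$ is the differential of an isometry. Since $M$ is noncompact, some geodesic from $o$ is a ray, and hence all of them are. Therefore $\exp_o$ is a diffeomorphism, and in polar coordinates $g=dr^2+\varphi(r)^2g_{\Sph}$ for some function $\varphi$.
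\end{proof}

\end{document}
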